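\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lo}{\lambda_{\mathrm{lo}}}
\newcommand{\hi}{\lambda_{\mathrm{hi}}}

\begin{document}

\title{Near-Linear Time Minimum-Energy Speed Scaling\\ and Bivariate Isotonic Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic $O(n\log^6 n)$-time algorithm for the speed scaling problem of Yao, Demers, and Shenker [FOCS 1995], which asks for a minimum-energy schedule of $n$ jobs with release times and deadlines on one variable-speed processor. The algorithm is exact, and the number of its arithmetic operations does not depend on the size of the input numbers. The best previous bound of this kind was $O(n^2)$.

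An optimal schedule is determined by a family of bipartite flow problems, one for every speed. Following the approach of Moschetti, Polak, and Schmidt to cliques in circular arc graphs, we view the whole family as one dominance problem in the plane, and solve it through shortest paths in a planar grid whose distance matrices are Monge and have sparse representations. We use these matrices to compute the optimum for a given speed with only polylogarithmically many rounds of comparisons. Parametric search then finds a speed that splits the instance in half.

The same algorithm computes the exact weighted least-squares isotonic regression of $n$ points in the plane in $O(n\log^6 n)$ time. Here the previous bounds in terms of $n$ alone were $O(n^2)$ for grids and $O(n^2\log n)$ for arbitrary points.
\end{abstract}

\section{Introduction}\label{sec:intro}

A processor that runs faster spends more energy per unit of work, so it should run as slowly as its deadlines permit. Yao, Demers, and Shenker~\cite{YDS95} formalized this in 1995, and their model is the starting point of the algorithmic theory of energy-efficient scheduling~\cite{IP05,BKP07,Alb10}. Each of $n$ jobs comes with a time window and an amount of work. The scheduler chooses the speed of the processor at every moment, may preempt jobs, and pays for power that is a convex function of the speed. The optimum is given by a well-known greedy rule: find the time interval whose jobs require the highest average speed, run them at that speed, cut the interval out of the time line, and repeat.

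One case in which this schedule can be found quickly is that of \emph{agreeable} windows, where jobs released later also have later deadlines. The jobs can then be run in a fixed order, and all constraints concern prefixes of the time line. The cumulative work of the optimal schedule is a taut string between two monotone curves, which takes $O(n\log n)$ time to compute~\cite{GNW05}.

Once windows may be nested, there is a constraint for every pair of a release time and a deadline, and a direct implementation of the greedy rule takes $O(n^3)$ time. A faster implementation was announced in~\cite{YDS95}, but the claim was later withdrawn (see~\cite{LY05}), and Irani and Pruhs~\cite{IP05} asked for an improvement. Li, Yao, and Yao~\cite{LYY06} obtained $O(n^2\log n)$ time. Li, Yao, and Yuan~\cite{LYY17} reduced this to $O(n^2)$, a bound also reached by Shioura, Shakhlevich, and Strusevich~\cite{SSS17} through submodular optimization. To our knowledge, it has not been improved since.

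These algorithms rest on a fast test: given a speed $\lambda$, the jobs that run at speed at least $\lambda$ can be separated from the others in near-linear time~\cite{LY05}. The difficulty is to choose $\lambda$. The average speed may separate only a few jobs, which leads to a recursion of linear depth. If all numbers are $B$-bit integers, one can instead bisect the range of speeds and finish in $O(n\log n\cdot(B+\log n))$ time, but this depends on the precision and gives no bound for real inputs. The question left open is whether the optimal schedule can be computed in subquadratic time as a function of $n$ alone.

\subsection{Our contribution}

We answer this question with a bound that is optimal up to logarithmic factors. As in the work cited above, arithmetic operations and comparisons take unit time.

\begin{restatable}{theorem}{thmSpeed}\label{thm:speed}
A minimum-energy schedule of $n$ jobs on one variable-speed processor can be computed deterministically in $O(n\log^6 n)$ time.
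\end{restatable}

The starting point is the recent algorithm of Moschetti, Polak, and Schmidt~\cite{MPS26} for maximum clique in circular arc graphs. Their key idea is to turn a family of related bipartite matching instances into one dominance problem in the plane, and to solve it by multiplying sparse Monge matrices that hold the distances of a planar grid. In their family, the instances differ in the endpoints of a path. In ours, they differ in the edge weights, so no single distance matrix answers all of them. We use the matrices for another purpose: they let us solve one instance with very few rounds of comparisons, which is what we need in order to search the family.

\paragraph{Bivariate isotonic regression.}
The algorithm solves a general problem about weighted points in the plane, and that problem also contains a classical task from statistics. Given observations at $n$ points of the plane, \emph{isotonic regression} asks for the closest function, in the least-squares sense, that is non-decreasing in both coordinates. Algorithms for it go back to the work of Gebhardt~\cite{Geb70} and of Dykstra and Robertson~\cite{DR82}. The fastest exact algorithms that we know of take $O(n^2)$ time when the points form a grid~\cite{SWW03} and $O(n^2\log n)$ time in general~\cite{Sto13,Sto15}. Faster methods are approximate or depend on the precision of the data~\cite{Sto13,KRS15}.

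\begin{restatable}{theorem}{thmIso}\label{thm:iso}
The weighted least-squares isotonic regression of $n$ points in the plane can be computed exactly and deterministically in $O(n\log^6 n)$ time.
\end{restatable}

Both algorithms are strongly polynomial. For inputs with $O(\log n)$-bit numbers, bisection remains the faster method.

\subsection{Technical overview}

\paragraph{From jobs to staircases.}
Cut the time line into \emph{slots} at all release times and deadlines. The slots in which the optimal speed is at least $\lambda$ form a set that maximizes the work of the jobs confined to it minus $\lambda$ times its length. This is a minimum cut problem between jobs and slots. We map every job and every slot $[r,d]$ to the point $(-r,d)$, so that containment becomes dominance. The problem at speed $\lambda$ then asks for a staircase with the largest total weight below it, where the weights are affine functions of $\lambda$. As $\lambda$ grows, the optimal staircase recedes, and we need the value of $\lambda$ at which it passes each point.

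\paragraph{Finding the median speed.}
It suffices to find the value of $\lambda$ at which the staircase passes the middle point, since we can then recurse on both sides. We find it by the parametric search of Megiddo~\cite{Meg83}. This technique runs an algorithm for one staircase on an unknown $\lambda$, and pays a logarithmic number of tests for each \emph{round} of independent comparisons. The usual left-to-right sweep has linearly many rounds, so it gives no gain. We need an algorithm with near-linear time and polylogarithmically many rounds.

\paragraph{The grid graph.}
As in~\cite{MPS26}, a staircase is a path in a planar grid graph, and we compute the distances from its left side to its right side by divide and conquer. The recursion has logarithmic depth, and each step is a min-plus product of Monge matrices. On dense grids, this is a classical source of parallel algorithms~\cite{AALM90}. Our grid has $\Theta(n^2)$ vertices, so the matrices must be stored through their \emph{cores}, the positions where the Monge inequality is strict. We multiply them by the recursion of Tiskin~\cite{Tis15} and of Gawrychowski, Gorbachev, and Kociumaka~\cite{GGK25}, with its sequential walk replaced by simultaneous binary searches. For unit weights, parallel multiplication was studied by Cao, Huang, and Su~\cite{CHS23}.

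\paragraph{Sparse cores with real weights.}
The bound on the core in~\cite{MPS26} needs small integer weights, which we do not have. Near-linear algorithms for weighted problems of this family were found very recently by Korogi~\cite{Kor26}, for range queries on increasing subsequences, and by Koo and Moschetti~\cite{KM26}, for cliques. We need an explicit bound on the cores of our own matrices, so we include a short proof of one and claim no priority for it. The proof routes shortest paths through $O(n\log n)$ segments of the grid, in the manner of Clarkson, Kapoor, and Vaidya~\cite{CKV87}. It then charges each core element to a segment that stops being useful as the source moves, as in Klein's analysis of multiple-source shortest paths~\cite{Kle05}.

\subsection{Open problems}

\paragraph{Shaving the logs.}
We have not tried to minimize the exponent of the logarithm. Is $O(n\log n)$ time possible? An algorithm that avoids parametric search would also be of practical interest.

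\paragraph{More processors and more dimensions.}
Our method uses planarity throughout. It does not apply to speed scaling on several processors, or to isotonic regression with three independent variables.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} defines the two problems. Section~\ref{sec:structure} introduces the underlying problem in the plane, and Section~\ref{sec:reduction} reduces speed scaling to it. Section~\ref{sec:levels} solves it, given an algorithm with few rounds that we construct in Section~\ref{sec:building}. We conclude the proof of Theorem~\ref{thm:speed} in Section~\ref{sec:wrap}, and prove Theorem~\ref{thm:iso} in Section~\ref{sec:iso}.

\section{Preliminaries}\label{sec:prelim}

We write $x^+=\max(x,0)$, and $[\![E]\!]$ for the number that is $1$ if the statement $E$ holds and $0$ otherwise.

\paragraph{Speed scaling.}
Job $j$ has a \emph{window} $[r_j,d_j]$, with $r_j<d_j$, and \emph{work} $w_j>0$. A \emph{schedule} consists of a piecewise constant speed function $s\ge 0$ on $[\min_j r_j,\max_j d_j]$ and a piecewise constant choice of at most one job to run. It is \emph{feasible} if, for every job $j$, the integral of $s$ over the times at which $j$ runs within its window is $w_j$. The \emph{energy} of the schedule is $\int P(s(\tau))\,d\tau$, where $P$ is a convex non-decreasing function.

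\begin{problem}[Speed scaling]
Given $n$ jobs, output a feasible schedule of minimum energy.
\end{problem}

The schedule that we compute is optimal for all such functions $P$ at once.

\paragraph{Isotonic regression.}
For points $p,q$ of the plane, we write $p\le q$ if the inequality holds in both coordinates.

\begin{problem}[Bivariate isotonic regression]
Given $n$ distinct points of the plane, each point $p$ with an observation $v_p$ and a weight $w_p>0$, output numbers $z_p$ that minimize $\sum_p w_p(z_p-v_p)^2$ subject to $z_p\le z_q$ whenever $p\le q$.
\end{problem}

\paragraph{Down-sets.}
A \emph{down-set} of a point set $S$ is a subset $D$ such that $q\in D$, $p\in S$, and $p\le q$ imply $p\in D$. A point set is in \emph{general position} if no two of its points agree in a coordinate.

\begin{fact}\label{fact:ties}
A numbered list of $n$ points, some of which may coincide, can be moved to general position in $O(n\log n)$ time so that coinciding points become ordered by their numbers and the order between all other pairs is unchanged.
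\end{fact}
\begin{proof}
The new coordinates of a point $(x,y)$ with number $i$ are its ranks in the lexicographic orders by $(x,y,i)$ and by $(y,x,i)$. The two orders agree on comparable points and disagree on incomparable ones.
\end{proof}

\section{Structure of optimal down-sets}\label{sec:structure}

Let $S$ be a set of points in general position, where each point $p$ carries a real number $a_p$ and a real number $b_p\ge0$. For a real $\lambda$ and a set $D\subseteq S$, let
\[
 f_\lambda(D)=\sum_{p\in D}(a_p-\lambda b_p),
 \qquad
 V(\lambda)=\max\{f_\lambda(D): D\text{ is a down-set of }S\}.
\]
The function $V$ is continuous and has finitely many affine pieces. A down-set attaining $V(\lambda)$ is \emph{optimal at $\lambda$}. The next lemma is a standard property of parametric minimum cuts (see, e.g., \cite{GGT89}).

\begin{lemma}\label{lem:nested}
\begin{enumerate}[label=\normalfont(\roman*),nosep]
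\item For each $\lambda$, one optimal down-set $D(\lambda)$ contains all the others.
\item If $\lambda\le\mu$, then $D(\mu)\subseteq D(\lambda)$.
\item If $V$ is affine on $(\lambda_1,\lambda_2)$, then $D(\lambda)=D(\lambda_2)$ for all $\lambda\in(\lambda_1,\lambda_2]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda\le\mu$, let $D$ be optimal at $\lambda$, and let $D'$ be optimal at $\mu$. Both $D\cap D'$ and $D\cup D'$ are down-sets. Since all $b_p$ are non-negative,
\[
 f_\lambda(D'\setminus D)\ \ge\ f_\mu(D'\setminus D)\ =\ f_\mu(D')-f_\mu(D\cap D')\ \ge\ 0 .
\]
Hence $D\cup D'$ is optimal at $\lambda$. This gives (i) by taking $\mu=\lambda$, and then (ii).

For (iii), let $\lambda\in(\lambda_1,\lambda_2)$. The affine function $\mu\mapsto f_\mu(D(\lambda))$ is at most $V$ and equals $V$ at an interior point of the interval. It therefore equals $V$ on the whole interval and, by continuity, at $\lambda_2$. So $D(\lambda)\subseteq D(\lambda_2)$, and (ii) gives the other inclusion.
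\end{proof}

Fix an interval $[\alpha,\beta]$ with $D(\alpha)=S$. The \emph{level} of a point $p$ is
\[
 \lev(p)=\max\{\lambda\in[\alpha,\beta]: p\in D(\lambda)\}.
\]
The maximum exists by (iii), and by (ii) we have $D(\lambda)=\{p:\lev(p)\ge\lambda\}$ for all $\lambda\in[\alpha,\beta]$.

\begin{problem}[Levels]\label{prob:levels}
Given $n$ points in general position, numbers $a_p$ and $b_p\ge0$ for each point, and an interval $[\alpha,\beta]$ with $D(\alpha)=S$, output the level of every point.
\end{problem}

\section{Reduction to levels}\label{sec:reduction}

In this section we reduce speed scaling to Problem~\ref{prob:levels}. The description of the optimum by nested sets is known in several forms~\cite{Fuj80,LYY06,SSS17}, and we prove the form that we use.

\paragraph{Slots.}
The distinct release times and deadlines cut the time line into fewer than $2n$ bounded intervals, the \emph{slots}. For a set $T$ of slots, let $\|T\|$ be their total length. We say that $T$ \emph{covers} a job if it contains all slots of the job's window, and we let $W(T)$ be the total work of the jobs covered by $T$. Comparing the contributions of each job shows that
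\begin{equation}\label{eq:super}
 W(T)+W(T')\ \le\ W(T\cup T')+W(T\cap T').
\end{equation}

\paragraph{From jobs to points.}
Map every slot and every window $[r,d]$ to the point $(-r,d)$. One point is at most another exactly when its interval is contained in the other interval. Apply Fact~\ref{fact:ties}, numbering the slots before the jobs, and let $S$ be the resulting set. Job $j$ receives $(a,b)=(w_j,0)$, and a slot of length $x$ receives $(a,b)=(0,x)$.

Let $\alpha=0$, and let $\beta$ be twice the total work divided by the length of the shortest slot. At $\lambda=0$ all weights are non-negative, so $D(\alpha)=S$. Every nonempty down-set contains a slot, so $D(\beta)=\emptyset$.

A down-set with slot set $T$ contains only jobs covered by $T$. Conversely, any set $T$ of slots together with all the jobs that it covers is a down-set. Consequently,
\begin{equation}\label{eq:slots}
 \text{the slots of $D(\lambda)$ form a set $T$ that maximizes } W(T)-\lambda\|T\| .
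\end{equation}

\begin{lemma}\label{lem:schedule}
Let $s$ be the speed function whose value in each slot is the level of that slot. Running the jobs at speed $s$, always choosing an available job of earliest deadline, gives a feasible schedule of minimum energy.
\end{lemma}
\begin{proof}
Let $\lambda_1>\dots>\lambda_m$ be the distinct levels of the slots, let $T_i$ be the set of slots of level at least $\lambda_i$, and let $T_0=\emptyset$. By~\eqref{eq:slots}, $T_i$ maximizes $W(T)-\lambda_i\|T\|$. So does $T_{i-1}$, by continuity, because it is the slot set of $D(\lambda)$ for all $\lambda$ slightly larger than $\lambda_i$. Here we use $\lambda_1<\beta$. It follows that $W(T_i)-W(T_{i-1})=\lambda_i\|T_i\setminus T_{i-1}\|$, and therefore
\begin{equation}\label{eq:tight}
 \int_{T_i}s=W(T_i)\qquad\text{for all } i .
\end{equation}

We first prove feasibility. Let $T$ be any set of slots and put $U_i=T\cap T_i$. By~\eqref{eq:super} and the optimality of $T_{i-1}$ at $\lambda_i$,
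\[
 W(U_i)-W(U_{i-1})\ \le\ W(U_i\cup T_{i-1})-W(T_{i-1})\ \le\ \lambda_i\|U_i\setminus U_{i-1}\| .
\]
Summing over $i$ gives $W(T)\le\int_T s$. This is the classical condition under which the earliest deadline rule succeeds~\cite{Hor74}. Indeed, suppose that the first missed deadline is $d$. Let $r$ be the earliest time such that, throughout $[r,d)$, some job with deadline at most $d$ is released and unfinished. Then $r$ is a release time, and during $[r,d)$ the processor works only on jobs with windows inside $[r,d]$ without finishing them all. So the slots of $[r,d]$ violate the condition.

Now let $s'$ be the speed function of any feasible schedule. The jobs covered by $T_i$ must be run within $T_i$, so $\int_{T_i}(s'-s)\ge0$ by~\eqref{eq:tight}. Let $\gamma_i$ be the right derivative of $P$ at $\lambda_i$, and put $\gamma_{m+1}=0$. Then $\gamma_1\ge\dots\ge\gamma_{m+1}$, and convexity gives
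\[
 \int \bigl(P(s')-P(s)\bigr)\ \ge\ \sum_{i=1}^m\gamma_i\int_{T_i\setminus T_{i-1}}(s'-s)
 \ =\ \sum_{i=1}^m(\gamma_i-\gamma_{i+1})\int_{T_i}(s'-s)\ \ge\ 0 .\qedhere
\]
\end{proof}

\section{Computing the levels}\label{sec:levels}

Number the points of $S$ as $q_1,\dots,q_n$ from left to right, and let $h_t\in\{1,\dots,n\}$ be the rank of $q_t$ from the bottom. We call the numbers $0,\dots,n$ \emph{rows}, and think of row $y$ as passing just above the point of rank $y$. A sequence of rows $\rho_1,\dots,\rho_n$ \emph{selects} the set $\{q_t:h_t\le\rho_t\}$. A non-increasing sequence is a \emph{staircase}.

\begin{fact}\label{fact:stairs}
The sets selected by staircases are exactly the down-sets.
\end{fact}
\begin{proof}
If a staircase selects $q_t$ and $q_u\le q_t$, then $h_u\le h_t\le\rho_t\le\rho_u$, so it selects $q_u$. Conversely, a down-set $D$ is selected by the staircase $\rho_t=\max(\{0\}\cup\{h_u:u\ge t,\ q_u\in D\})$.
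\end{proof}

\subsection{A single threshold}

We need two algorithms for a fixed $\lambda$. The first is the standard sweep; see, e.g., \cite{Sto13} for an algorithm of the same complexity.

\begin{lemma}\label{lem:test}
Given $\lambda$, the set $D(\lambda)$ can be computed in $O(n\log n)$ time.
\end{lemma}
\begin{proof}
Give $q_t$ the weight $g_t=(a_{q_t}-\lambda b_{q_t},1)$, and compare pairs lexicographically. Then $D(\lambda)$ is the unique down-set of maximum weight. Let $F_t(y)$ be the maximum weight selected among $q_1,\dots,q_t$ by rows $\rho_1\ge\dots\ge\rho_t\ge y$. The function $F_t$ is non-increasing, $F_0=0$, and
\[
 F_t(y)=\begin{cases}
 F_{t-1}(y)+g_t & \text{if } y\ge h_t,\\
 \max\{F_{t-1}(y),\,F_{t-1}(h_t)+g_t\} & \text{if } y<h_t.
 \end{cases}
\]
We store the nonzero \emph{drops} $F_t(y-1)-F_t(y)$ in a search tree with key $y$. If $g_t<0$, step $t$ inserts the drop $-g_t$ at $h_t$. If $g_t>0$, it goes down from $h_t$ and removes drops of total size $g_t$, the last one possibly in part, or all drops below $h_t$ if their total is smaller. In that case we record the largest remaining key $y_t\le h_t$, with $y_t=0$ if there is none. For a row $y<h_t$, the second term attains the maximum exactly when $g_t>0$ and $y\ge y_t$. This lets us trace an optimal staircase back from $F_n(0)$ in linear time. At most $n$ drops are ever inserted, so the sweep takes $O(n\log n)$ time.
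\end{proof}

The second algorithm is slower, but much less adaptive. Call an algorithm on real inputs \emph{linear} if it handles these inputs, and the constants $0$ and $1$, only through additions, subtractions, and comparisons. It uses $R$ \emph{rounds} if its comparisons of such numbers are grouped into $R$ batches, where each batch is fixed before any of its outcomes is known. Time always means total sequential time. Independent computations can be interleaved batch by batch, so their times add up while their rounds are shared. The following lemma is proved in Section~\ref{sec:building}.

\begin{restatable}{lemma}{lemRounds}\label{lem:rounds}
Given $n$ points in general position with real costs, the minimum total cost of a down-set can be computed by an algorithm that is linear in the costs, takes $O(n\log^5 n)$ time, and uses $O(\log^3 n)$ rounds.
\end{restatable}

\subsection{Splitting at the median level}

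\begin{lemma}\label{lem:median}
Suppose that an instance of Problem~\ref{prob:levels} has $|D(\beta)|<n/2$. In $O(n\log^5 n)$ time we can find $\lo<\hi$ in $[\alpha,\beta]$ such that $|D(\lo)|\ge n/2>|D(\hi)|$ and $V$ is affine on $(\lo,\hi)$.
\end{lemma}
\begin{proof}
Start with $\lo=\alpha$ and $\hi=\beta$. Run the algorithm of Lemma~\ref{lem:rounds} on the costs $\lambda b_p-a_p$, representing each number as an affine function of the indeterminate $\lambda$. We maintain the two inequalities on $|D(\lo)|$ and $|D(\hi)|$, and the invariant that the run so far is the true run for every $\lambda\in(\lo,\hi)$.

A batch asks for the signs of some affine functions. Collect the roots of the non-constant ones. While some of these roots lie in $(\lo,\hi)$, find their median $\mu$ by linear-time selection and compute $D(\mu)$ by Lemma~\ref{lem:test}. Set $\lo=\mu$ if $|D(\mu)|\ge n/2$, and $\hi=\mu$ otherwise. Each test removes at least half of the remaining roots from the interval. After $O(\log n)$ tests, every function of the batch has a constant sign on $(\lo,\hi)$, and the run continues with these signs.

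The output is a single affine function, which by the invariant equals $-V$ on the final interval. The selections take time linear in the sizes of the batches. The tests take $O(\log^3 n\cdot\log n\cdot n\log n)$ time in total.
\end{proof}

\begin{theorem}\label{thm:levels}
Problem~\ref{prob:levels} can be solved deterministically in $O(n\log^6 n)$ time.
\end{theorem}
\begin{proof}
Two kinds of subproblems arise. Fix $\mu\in[\alpha,\beta]$.
\begin{itemize}
\item For $\lambda\ge\mu$ we have $D(\lambda)\subseteq D(\mu)$, and the down-sets of $D(\mu)$ are the down-sets of $S$ contained in it. So the set $D(\mu)$ with the interval $[\mu,\beta]$ is a valid instance, and its points keep their levels.
\item For $\lambda\le\mu$ we have $D(\lambda)\supseteq D(\mu)$, and the down-sets of $S\setminus D(\mu)$ correspond to the down-sets of $S$ containing $D(\mu)$. So the set $S\setminus D(\mu)$ with the interval $[\alpha,\mu]$ is a valid instance, and its points keep their levels too.
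\end{itemize}
If $S$ is empty, there is nothing to do. If $|D(\beta)|\ge n/2$, we give the points of $D(\beta)$ the level $\beta$ and recurse on $S\setminus D(\beta)$. Otherwise we apply Lemma~\ref{lem:median}. By Lemma~\ref{lem:nested}(iii), every point of $D(\lo)\setminus D(\hi)$ has level exactly $\lo$, and we recurse on $D(\hi)$ and on $S\setminus D(\lo)$. The subproblems are disjoint and have at most $n/2$ points each. The recursion thus has depth $O(\log n)$, and each depth costs $O(n\log^5 n)$ time.
\end{proof}

\section{Building the matrices}\label{sec:building}

It remains to prove the following lemma.

\lemRounds*

The algorithm first computes a number $K$ equal to $1$ plus the sum of the absolute values of all costs, which takes one round. The same $K$ serves for all subsets of the input considered below.

\subsection{The grid graph}

We use the augmented grid graph of~\cite{MPS26}, with real costs and with more expensive upward edges. Consider a set $S$ of $k$ of the input points. Number them $q_1,\dots,q_k$ from left to right, and let $h_t$ be the rank within $S$ and $c_t$ the cost of $q_t$. The graph $G_S$ has a vertex $(t,y)$ for every \emph{column} $t\in\{0,\dots,k\}$ and every row $y\in\{0,\dots,k\}$. Its edges are
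\[
 (t-1,y)\to(t,y)\text{ of cost } c_t[\![h_t\le y]\!],\qquad
 (t,y)\to(t,y-1)\text{ of cost }0,\qquad
 (t,y-1)\to(t,y)\text{ of cost }K.
\]
Every cycle stays in one column and has positive cost. Let $\dist_i(v)$ be the distance from $(0,i)$ to the vertex $v$, and let $N_S[i,j]=\dist_i((k,j))$.

A simple path from $(0,i)$ to $(k,j)$ is determined by the rows $\rho_1,\dots,\rho_k$ of its rightward edges, and these edges together cost as much as the selected set. We call the path \emph{monotone} if the sequence $i,\rho_1,\dots,\rho_k,j$ is non-increasing or non-decreasing.

\begin{fact}\label{fact:monotone}
Every shortest path from $(0,i)$ to $(k,j)$ is monotone. Hence $N_S[i,j]$ equals $K(j-i)^+$ plus the minimum cost of a set selected by a monotone path between these vertices. In particular, $N_S[k,0]$ is the minimum cost of a down-set of $S$.
\end{fact}
\begin{proof}
A monotone path has $(j-i)^+$ upward edges, and any other simple path has more. The costs of two selected sets differ by less than $K$. The last claim follows from Fact~\ref{fact:stairs}.
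\end{proof}

\begin{fact}\label{fact:cross}
Let $Q$ and $Q'$ be paths that start in column $0$, with $Q$ starting no higher than $Q'$. If, in some column, a vertex of $Q$ is at least as high as a vertex of $Q'$, then the paths share a vertex.
\end{fact}
\begin{proof}
Take the first such column. The path $Q$ enters it, or starts in it, no higher than $Q'$ does. Each path visits an interval of rows in this column, and neither interval lies strictly below the other.
\end{proof}

The \emph{density} of a matrix $A$ at the position $(i,j)$ is
\[
 A^\square[i,j]=A[i,j+1]+A[i+1,j]-A[i,j]-A[i+1,j+1].
\]
The matrix is \emph{Monge} if all densities are non-negative. Its \emph{core} is the set of positions with nonzero density, and $\delta(A)$ denotes the size of the core. The matrix $N_S$ is Monge: by Fact~\ref{fact:cross}, shortest paths for the entries $[i,j+1]$ and $[i+1,j]$ share a vertex, and exchanging their tails gives walks for the entries $[i,j]$ and $[i+1,j+1]$ with the same total cost.

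\subsection{The size of the core}

Assume $k\ge2$, and fix a balanced binary tree with leaves $1,\dots,k$. We identify each node $u$ with the interval $(l_u,r_u]$ of the leaves below it, and write $\hat u$ for its parent. We define a family of paths of $G_S$, called \emph{segments}.
\begin{itemize}
\item For each non-root node $u$, the rows $h_t$ and $h_t-1$ with $t\in\hat u$ are \emph{available} for $u$. For each available row $y$, the horizontal path from $(l_u,y)$ to $(r_u,y)$ is a segment.
\item Mark the endpoints of the horizontal segments. For any two consecutive marked vertices of a column, the upward and the downward path between them are segments.
\end{itemize}
Each depth of the tree contributes at most $4k$ horizontal segments, so there are $O(k\log k)$ segments in total. Every row is available for the two children of the root, so all vertices of the columns $0$ and $k$ are marked.

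\begin{lemma}\label{lem:network}
For all rows $i$ and $j$, some shortest path from $(0,i)$ to $(k,j)$ is a concatenation of segments.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:monotone}, it suffices to turn any monotone path into a monotone concatenation of segments with the same endpoints and the same selected set. We may assume $i\ge j$. Indeed, replacing each row $y$ by $k-y$ and each rank $h$ by $k+1-h$ preserves the family of segments and complements every selected set.

Among the sequences $i\ge\rho_1\ge\dots\ge\rho_k\ge j$ that select the given set, take one of minimum sum. If $t<k$ and $\rho_t>\rho_{t+1}$, then $h_t=\rho_t$, since otherwise we could decrease $\rho_t$ by one. Split the indices into \emph{runs}, the maximal intervals on which $\rho$ is constant. If there is only one run, we use the segments of the two children of the root. Otherwise consider a run $(l,r]$ in row $y$. We have
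\[
 h_r=y\ \text{ if } r<k,\qquad\text{and}\qquad h_l=\rho_l>y\ \text{ if } l>0 .
\]
Partition the run into the maximal tree nodes contained in it, and let $u$ be one of them. The parent $\hat u$ contains $r+1$ or $l$. If it contains $r+1$, then it contains $r$, so the row $y=h_r$ is available for $u$, and we cross $u$ in this row. Otherwise we call $u$ \emph{early}, and we cross it in the row
\[
 y_u=\min\{h_t: t\in\hat u,\ h_t>y\}-1 .
\]
As $l\in\hat u$, this row is well defined and satisfies $y\le y_u<\rho_l$. It is available for $u$. No point of $u$ has its rank in $(y,y_u]$, so the selected set does not change.

It remains to check that the new rows are non-increasing. If $u$ is early, then every node $u'$ of the partition to the left of $u$ lies inside $\hat u$. Thus $\hat u'\subseteq\hat u$, which implies that $u'$ is early and that $y_{u'}\ge y_u$. So the new rows are non-increasing within the run and are at least $y$. They are below the old row $\rho_l$ of the previous run, if there is one, and the first run has no early nodes. Finally, all vertical moves of the new path join marked vertices, so they are concatenations of segments.
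\end{proof}

A segment $e$ from a vertex $v$ to a vertex $v'$ is \emph{tight for $i$} if $\dist_i(v)+\operatorname{cost}(e)=\dist_i(v')$.

\begin{lemma}\label{lem:interval}
The rows for which a segment is tight form an interval.
\end{lemma}
\begin{proof}
Let $e$ lead from $v$ to $v'$ and be tight for $i_1$ and $i_3$, and let $i_1<i_2<i_3$. Let $Q_1$ and $Q_3$ be shortest paths to $v$ from $(0,i_1)$ and $(0,i_3)$, and let $Q_2$ be a shortest path from $(0,i_2)$ to $v'$. The path $Q_2$ visits the column of $v$. If it does so at or below $v$, then it meets $Q_1$ by Fact~\ref{fact:cross}. Otherwise it meets $Q_3$.

Let $x$ be a common vertex. The path that $Q_2$ meets, followed by $e$, is a shortest path to $v'$. Its part after $x$ is therefore a shortest path from $x$ to $v'$, and we can substitute it for the part of $Q_2$ after $x$. The result is a shortest path from $(0,i_2)$ to $v'$ that ends with $e$, so $e$ is tight for $i_2$.
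\end{proof}

\begin{lemma}\label{lem:core}
For any real costs, $\delta(N_S)=O(k\log k)$.
\end{lemma}
\begin{proof}
For $i<k$, let $E_i$ be the set of segments that are tight for $i$ but not for $i+1$. By Lemma~\ref{lem:interval}, the sets $E_i$ are pairwise disjoint. It therefore suffices to show that row $i$ of the density matrix has at most $|E_i|$ nonzero entries.

Let $\Delta(v)=\dist_{i+1}(v)-\dist_i(v)$. This function has the same value at both ends of a segment that is tight for both $i$ and $i+1$. For a row $j$, take the path from $(0,i)$ to $(k,j)$ given by Lemma~\ref{lem:network}. All its segments are tight for $i$. Hence $\Delta((k,j))$ equals the value of $\Delta$ at the end of the last segment of the path that belongs to $E_i$, or at $(0,i)$ if there is no such segment. So $\Delta$ takes at most $|E_i|+1$ values on column $k$.

Now $N_S^\square[i,j]=\Delta((k,j))-\Delta((k,j+1))$, and these densities are non-negative. Thus $\Delta$ is monotone along column $k$, and it changes its value at most $|E_i|$ times.
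\end{proof}

\subsection{Min-plus products in few rounds}

As in~\cite{GGK25}, the \emph{condensed representation} of a matrix $A$ consists of its first row, its first column, and its core together with the densities. Summing densities gives
\[
 A[i,j]=A[i,0]+A[0,j]-A[0,0]-\sum_{i'<i,\ j'<j}A^\square[i',j'].
\]
For a representation of size $m$, a range tree with prefix sums~\cite{Wil85} evaluates this formula in $O(\log m)$ time, after $O(m\log m)$ preprocessing. We call this structure an \emph{oracle} for $A$. It adds and subtracts entries but never compares them, so it uses no rounds.

\begin{lemma}\label{lem:product}
Let $A$ and $B$ be Monge matrices given by condensed representations of total size $m$. A linear algorithm computes the condensed representation of their min-plus product $C[i,j]=\min_\ell (A[i,\ell]+B[\ell,j])$ in $O(m\log^3 m)$ time and $O(\log^2 m)$ rounds.
\end{lemma}
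\begin{proof}
Build oracles for $A$ and $B$, and a balanced binary tree over the values of the middle index $\ell$. For a node $I$ of this tree, let $C_I[i,j]=\min_{\ell\in I}(A[i,\ell]+B[\ell,j])$, and define
\begin{align*}
 X_I&=\{0\}\cup\{i+1: A^\square[i,\ell]\ne0\text{ for some $\ell$ with }\ell,\ell+1\in I\},\\
 Y_I&=\{0\}\cup\{j+1: B^\square[\ell,j]\ne0\text{ for some $\ell$ with }\ell,\ell+1\in I\}.
\end{align*}
Over the nodes of one depth, these sets have total size $O(m)$.

Let $i^\circ$ be the largest element of $X_I$ that is at most $i$, and define $j^\circ\in Y_I$ in the same way. The differences $A[i,\ell]-A[i^\circ,\ell]$ and $B[\ell,j]-B[\ell,j^\circ]$ do not depend on $\ell\in I$. Hence, for any $\ell\in I$,
\begin{equation}\label{eq:expand}
 C_I[i,j]=C_I[i^\circ,j^\circ]+\bigl(A[i,\ell]-A[i^\circ,\ell]\bigr)+\bigl(B[\ell,j]-B[\ell,j^\circ]\bigr).
\end{equation}
We store only the submatrix $\hat C_I$ of $C_I$ on $X_I\times Y_I$, in condensed form and with an oracle. By~\eqref{eq:expand}, it gives any entry of $C_I$ in $O(\log m)$ time. Moreover, the cores of $\hat C_I$ and $C_I$ differ only in the numbering of positions, because the last two terms of~\eqref{eq:expand} have zero density. At a leaf, $\hat C_I$ is a single number.

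Consider a node $I$ with left child $I_1$ and right child $I_2$, so that $C_I=\min(C_{I_1},C_{I_2})$. Since $A$ is Monge, increasing $i$ raises each term $A[i,\ell]$ with $\ell\in I_1$ by at least as much as each term with $\ell\in I_2$. The same holds for $B$ and $j$. So $C_{I_1}-C_{I_2}$ is non-decreasing in both indices, and the set
\[
 Z=\{(i,j)\in X_I\times Y_I: C_{I_1}[i,j]\le C_{I_2}[i,j]\}
\]
is closed under decreasing either index. We find its boundary by a binary search in each row of $X_I$, running all searches simultaneously in $O(\log m)$ rounds. After that, any entry of $\hat C_I$ can be read from the appropriate child with no further comparison.

Each density of $\hat C_I$ is determined by a $2\times2$ block of consecutive rows and columns of $\hat C_I$. If the block lies inside $Z$, its density is the sum of the densities of $C_{I_1}$ that it spans, so at most $\delta(C_{I_1})$ such blocks have nonzero density. Likewise, at most $\delta(C_{I_2})$ blocks outside $Z$ have nonzero density. In any other block, the entry with the smaller indices is in $Z$ and the opposite entry is not. There is at most one such block on each diagonal, and we can list these blocks from the boundary of $Z$. We evaluate the densities of all these candidates, and discard the zeros in one more round. Together with its first row and column, this gives the condensed representation of $\hat C_I$. It also shows that
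\[
 \delta(C_I)\le\delta(C_{I_1})+\delta(C_{I_2})+|X_I|+|Y_I| ,
\]
so the cores at any one depth have total size $O(m\log m)$.

We process the tree from the leaves up, interleaving the nodes of each depth. One depth needs $O(m\log m)$ entry queries and oracles of total size $O(m\log m)$, hence $O(m\log^2 m)$ time and $O(\log m)$ rounds. At the root, \eqref{eq:expand} yields the first row and column of $C$, and we already have its core.
\end{proof}

\subsection{The divide and conquer}

\begin{proof}[Proof of Lemma~\ref{lem:rounds}]
We compute the condensed representation of $N_S$ recursively, as in~\cite{MPS26}. For a single point of cost $c$, the entries are $N_S[0,0]=0$, $N_S[1,1]=c$, $N_S[1,0]=\min(0,c)$, and $N_S[0,1]=K+\min(0,c)$.

For $k\ge2$, split $S$ by a vertical line into two parts whose sizes differ by at most one. For a part $H$, let $\tilde N_H[i,j]$ be the distance in $G_S$ from row $i$ in the column just before $H$ to row $j$ in the column just after $H$. Every path across $G_S$ visits the column between the two parts, and no edge points to the left. So $N_S$ is the min-plus product of the two matrices $\tilde N_H$, with the left part first.

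We obtain $\tilde N_H$ from the recursively computed $N_H$. Let $\varphi(y)$ be the number of points of $H$ whose rank in $S$ is at most $y$. The argument of Fact~\ref{fact:monotone} applies to $\tilde N_H$ as well. The map $\varphi$ sends a monotone sequence of rows from $i$ to $j$ to a monotone sequence from $\varphi(i)$ to $\varphi(j)$ that selects the same points of $H$. As $\varphi$ increases in steps of $0$ or $1$, every sequence of the latter kind arises in this way. Therefore
\begin{align*}
 \tilde N_H[i,j]&=N_H[\varphi(i),\varphi(j)]+K\bigl((j-i)^+-(\varphi(j)-\varphi(i))^+\bigr)\\
 &=N_H[\varphi(i),\varphi(j)]+K\sum_{q_t\in S\setminus H}[\![\,i<h_t\le j\,]\!].
\end{align*}
The first term has the core of $N_H$, at renumbered positions. Each point $q_t\in S\setminus H$ adds one further core element, of density $K$, at the position $(h_t-1,h_t-1)$. Thus $\tilde N_H$ is Monge, and its condensed representation is obtained from that of $N_H$ in $O(k\log k)$ time without comparing costs. By Lemma~\ref{lem:core}, this representation has size $O(k\log k)$.

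Lemma~\ref{lem:product} now computes $N_S$ in $O(k\log^4 k)$ time and $O(\log^2 k)$ rounds. We interleave the calls of each of the $O(\log n)$ depths of the recursion, for a total of $O(n\log^5 n)$ time and $O(\log^3 n)$ rounds. By Fact~\ref{fact:monotone}, the answer is the entry $[n,0]$ of the final matrix, which lies in its first column.
\end{proof}

\section{Putting the pieces together}\label{sec:wrap}

\thmSpeed*
\begin{proof}
Sort the release times and deadlines, and build the instance of Section~\ref{sec:reduction}, which has fewer than $3n$ points. Theorem~\ref{thm:levels} gives the levels of all slots in $O(n\log^6 n)$ time. By Lemma~\ref{lem:schedule}, the earliest deadline rule at these speeds yields an optimal schedule. The running job or the speed changes only at a slot boundary or when a job finishes, so a priority queue produces the schedule in $O(n\log n)$ time.
\end{proof}

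\paragraph{The size of the numbers.}
Each number in the algorithm of Lemma~\ref{lem:rounds} is a signed sum of polynomially many costs of simple grid paths. During the simulation in Lemma~\ref{lem:median}, it is held as an affine function that agrees with such a sum on an open interval. Its two coefficients are therefore combinations of the numbers $a_p$, $b_p$, and $1$ with polynomially bounded integer multipliers. Every value of $\lambda$ that we test is a ratio of two such combinations, or one of the original bounds $\alpha$ and $\beta$. For rational inputs, all intermediate numbers thus have polynomial length, and the algorithm is strongly polynomial.

\section{Bivariate isotonic regression}\label{sec:iso}

The level sets of an isotonic regression are known to solve a parametric closure problem~\cite{HQ03}. In the plane, that problem is an instance of Problem~\ref{prob:levels}.

\thmIso*
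\begin{proof}
Negate both coordinates of every point and apply Fact~\ref{fact:ties}, obtaining a set $S$. Numbers $z_p$ satisfy the order constraints exactly when all the sets $\{p:z_p\ge\lambda\}$ are down-sets of $S$. Put $a_p=w_pv_p$ and $b_p=w_p$, and let $\alpha=\min_p v_p$ and $\beta=\max_p v_p$. All weights $a_p-\alpha b_p$ are non-negative, so $D(\alpha)=S$.

Clipping a solution to $[\alpha,\beta]$ keeps it feasible and does not increase its error, so we may assume that all $z_p$ lie in this interval. Then
\[
 \sum_p w_p(z_p-v_p)^2=\sum_p w_p(\alpha-v_p)^2-2\int_\alpha^\beta f_\lambda\bigl(\{p:z_p\ge\lambda\}\bigr)\,d\lambda .
\]
For every feasible solution, the integrand is at most $V(\lambda)$. For $z_p=\lev(p)$, the set $\{p:z_p\ge\lambda\}$ is $D(\lambda)$, so this solution is feasible and attains $V(\lambda)$ for every $\lambda$. The levels are therefore the isotonic regression, and Theorem~\ref{thm:levels} computes them in $O(n\log^6 n)$ time.
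\end{proof}

\end{document}
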